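# Avrami's law and its breakdown in spin-$s$ Ising and Blume-Capel ferromagnets: A rigorous study

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the metastable phase decays in the square-lattice spin-$s$ Ising and Blume-Capel ferromagnets, for every $s$ and anisotropy $0\le\Delta\le1/2$, at low temperature $T$ and weak field $h$, under attractive dynamics. On a lattice of side $L$, the metastable volume fraction $\phi$ obeys $-\ln\phi(t)\approx\min\{It^3,\,IL^2t,\,t\}$ at all times beyond the lifetime, up to a power of $I$ that vanishes as $T,h\to0$. The nucleation rate is $I=\exp[-(8-\Delta_s^2)/Th]$, where $\Delta_s=\Delta$ for integer $s$ and $\Delta_s=\Delta(1-1/4s^2)$ for half-integer $s$. Both Becker-Döring slopes follow. In infinite volume, Avrami's law holds on this scale from the lifetime $\tau$ up to the time $\tau^{3/2}$ and fails afterwards, and the spectral gap is exponentially larger than $1/\tau$.

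## I. Introduction

A ferromagnet magnetized against a weak field reverses by forming droplets of the stable phase. Becker-Döring theory [1] predicts the rate at which they appear, and Avrami's law [2] predicts how their growth consumes the metastable phase. Both have been tested numerically in the spin-1/2 Ising model [3,4]. Naskar, Acharyya, Vatansever and Fytas [5] extended these tests to Ising and Blume-Capel models with $s\le7/2$, at $\Delta=0$ and $\Delta=1/2$. They found two linear regimes of $\ln\tau$ against $1/h$, and fitted Avrami's law at times $t>\tau$.

Rigorous work has concentrated on the lifetime. For $s=1/2$, Schonmann [6] proved that $\ln\tau$ has order $1/h$. Schonmann and Shlosman [7] found the exact coefficient at every subcritical temperature, and Ref. [8] obtained the exponential law in boxes of side of order $1/h$. The limit $T\to0$ at fixed $h$ has been treated for $s=1/2$ [9] and for $s=1$ near the triple point [10]. We know of no such result for $s>1$.

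These results do not give the law of the decay long after $\tau$, even for $s=1/2$. Combined with Holley's submultiplicativity argument [11], they yield only a bound of roughly $e^{-t/\tau}$. In this paper we prove matching upper and lower bounds for all later times, all $s$, and all lattice sizes $L\ge h^{-2}$. The bounds establish the Avrami exponent 3, locate the time at which it drops to 1, and give the dependence of the slopes on $s$ and $\Delta$.

The paper is arranged as follows. Section II reviews the droplet picture, and Sec. III defines the models and collects our tools. Section IV states and proves the results, and Sec. V summarizes them.

## II. An Overview of Droplet Theory and Avrami's Law

This Section is heuristic, and the proofs do not rely on it.

A droplet of optimal shape and linear size $r$ has a surface energy proportional to $r$ and a bulk energy proportional to $-hr^2$. In suitable units of length its energy is

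$$g_h(r)=4Ar(1-hr), \tag{1}$$

where $A$ depends on the surface tension. The maximum is $A/h$, so droplets nucleate at rate $I\approx e^{-A/Th}$ per site.

Supercritical droplets grow linearly in time. A site is therefore still metastable at time $t$ if no droplet has appeared in a space-time cone of volume about $t^3$. This gives Avrami's law, $-\ln\phi\approx It^3$. Once the cone wraps around a finite lattice, its volume becomes $L^2t$ [3,12].

A site can also remain unreversed because the local dynamics stalls, at a cost linear in $t$. This mechanism is the cheaper one once $It^3>t$. We shall prove that these three mechanisms account for the whole decay.

## III. Model and Methods

### A. Model

The normalized spins $\sigma_x\in\{-1,-1+1/s,\dots,1\}$ live on a periodic $L\times L$ lattice, or on $\mathbb Z^2$ if $L=\infty$. The Hamiltonian is

$$\mathcal H=-\sum_{\langle x,y\rangle}\sigma_x\sigma_y+\Delta\sum_x\sigma_x^2-h\sum_x\sigma_x,\qquad 0\le\Delta\le\tfrac12,\quad h>0 .$$

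We write

$$\beta=1/T,\qquad \lambda=\beta/h,\qquad \varepsilon=\sqrt{T+h},\qquad\text{so that}\quad \varepsilon^2\lambda=\beta+1/h .$$

Throughout, $\varepsilon$ is small. The positive constants $c,C$ do not depend on $T,h,L,t$.

Each site is updated at rate one. Its spin then moves from $a$ to $b$ with probability $P(a,b\,|\,n)$, where $n$ is the sum of the neighboring spins. We assume:

- **(D1)** Detailed balance holds.
- **(D2)** The dynamics is attractive: $P(a,\cdot\,|\,n)$ is stochastically nondecreasing in $a$ and $n$.
- **(D3)** $P(a,b\,|\,n)\ge e^{-C\beta}$ for $a\neq b$.

The heat-bath rule satisfies these conditions for every $\Delta$. The Metropolis rule of Ref. [5], with uniform proposals, satisfies them at $\Delta=0$. Indeed, its acceptance probability $\min\{1,e^{\beta(n+h)(b-a)}\}$ increases with $a,n$ for upward moves and decreases for downward moves, and no target is proposed with probability above $1/(2s+1)$. For $\Delta>0$ that rule satisfies (D1) and (D3), but it need not be attractive.

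Let $\sigma^\pm_t$ be the processes started from all spins $\pm1$, with mean magnetizations $m_\pm(t)$. Let $\mu$ be the equilibrium state, defined on $\mathbb Z^2$ as the limit of $\sigma_t^+$, and let $m_{\rm eq}$ be its magnetization. We measure the metastable volume fraction by

$$\phi(t)=\tfrac12[m_{\rm eq}-m_-(t)] .$$

The lifetime $\tau$ is the time at which $m_-$ reaches zero. We also use $\phi_+(t)=\frac12[m_+(t)-m_{\rm eq}]$.

### B. Tools

We use four standard facts.

**(F1) Coupling** [13]. All processes can be driven by the same clocks and random numbers, in a way that preserves the order of initial and boundary conditions. For an ordered pair, $\mathbb P(\sigma_x\ne\sigma'_x)\le s\,\mathbb E(\sigma'_x-\sigma_x)$. Gibbs measures increase with the field and with the boundary condition.

Put $D(t)=\mathbb P(\sigma_t^-(0)\neq\sigma^+_t(0))$. Then $\phi\le D$, and $\phi,\phi_+,D$ are nonincreasing. Influence spreads at finite speed: for some $\kappa\geq1$, the expected number of sites beyond distance $\kappa t$ that can influence the origin within time $t$ is at most $Ce^{-t}$.

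**(F2) Censoring** [14]. In finite volume, suppressing updates according to a fixed schedule stochastically lowers the process started from all minus, and raises the process started from all plus. The proof needs only (D1) and (D2). They ensure that a monotone density stays monotone, and that each update kernel $P_x$ satisfies $\mu(fP_xg)\le\mu(fg)$ for increasing $f,g$.

**(F3) Disagreement percolation** [15]. Call a spin *non-plus* if it differs from $+1$. Two Gibbs measures with ordered boundary conditions can be coupled so that every disagreement is joined to a boundary disagreement by a path that is non-plus in the lower configuration.

**(F4) Canonical paths** [6,16]. Suppose the sites of a region $G$ can be ordered so that at most $W$ bonds join any initial segment to the rest of $G$. Then the spectral gap in $G$ is at least $|G|^{-2}e^{-C\beta(W+1)}$, for every boundary condition.

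### C. Contours

For a configuration equal to $-1$ outside a finite set, define

$$E(\sigma)=\tfrac12\sum_{\langle x,y\rangle}(\sigma_x-\sigma_y)^2+(2-\Delta)\sum_x(1-\sigma_x^2),\qquad V(\sigma)=\sum_x\frac{1+\sigma_x}2 .$$

Its energy relative to the all-minus state is $E-2hV$. A bond is *excited* if $\sigma_x\sigma_y\ne1$, and $E$ is comparable to the number of excited bonds. Two bonds are adjacent if they lie on a common plaquette.

A *contour* is such a configuration whose excited bonds form a nonempty connected set. Two contours are *compatible* if their excited bonds are neither shared nor adjacent. We compose configurations by the sitewise rule $\sigma\circ\sigma'=-\sigma\sigma'$.

Every configuration is, in a unique way, a composite of compatible contours. To see this, note that the sign changes of $\sigma$ form closed dual curves, each lying in one component of excited bonds. Each component therefore determines a contour that equals $\pm\sigma$ on the plaquettes touching it and is constant across all other bonds. The value $-1$ at infinity fixes the sign.

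The energy $E$ is additive over compatible contours, and composing with $\gamma$ changes $V$ by at most $V(\gamma)$. Write $\gamma\ni x$ if the bounding box of $\gamma$ contains $x$. The usual counting gives a constant $\beta_1$ such that

$$\sum_{\gamma\ni x}e^{-\beta_1E(\gamma)}\le1 . \tag{2}$$

## IV. Analytical Results

### A. The decay law

Let $a_s$ be the smallest possible value of $|\sigma_x|$. It equals $0$ for integer $s$ and $1/(2s)$ otherwise. Define

$$\Delta_s=\Delta(1-a_s^2),\qquad A=8-\Delta_s^2,\qquad I=e^{-A\lambda},\qquad \Psi(t)=\min\{It^3,\ IL^2t,\ t\}.$$

**Theorem.** *Fix $s$, $\Delta\in[0,1/2]$ and a dynamics obeying (D1)–(D3). There is a constant $C$ such that, with $B=e^{C\varepsilon\lambda}$, the following holds for all $\varepsilon\le1/C$, all $h^{-2}\le L\le\infty$ and all $t\geq0$.*

*(a) If $\Psi(t)\le1/B$, then $\phi(t)\ge1-C\varepsilon^2$.*

*(b) If $\Psi(t)\ge B$, then*
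$$\exp[-B\,\Psi(t)]\le\phi(t)\le\exp[-\Psi(t)/B].$$

**Corollary.** *Under the same assumptions,*

$$\ln\tau=\max\Big\{\frac{A}{Th}-2\ln L,\ \frac{A}{3Th}\Big\}+O(\varepsilon\lambda). \tag{3}$$

*The spectral gap $\Gamma_L$ of the generator satisfies*

$$\ln\Gamma_L=\ln\min\{1,IL^2\}+O(\varepsilon\lambda). \tag{4}$$

*Equation (4) requires only (D1) and (D3), so it also holds for the Metropolis rule with $\Delta>0$.*

We add four remarks.

(i) The factor $B$ is $I^{-O(\varepsilon)}$. No relation between $T$ and $h$ is required, so one may fix a low temperature and let $h\to0$.

(ii) For $L=\infty$, the plot of $\ln(-\ln\phi)$ against $\ln t$ has slope 3 between $\tau\approx I^{-1/3}$ and $\tau^{3/2}\approx I^{-1/2}$, and slope 1 afterwards, up to vertical errors $O(\varepsilon\lambda)$. Likewise $\Gamma_\infty\ge\tau^{-O(\varepsilon)}$, so the lifetime is far longer than the inverse gap.

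(iii) Equation (3) contains the nucleation and coalescence regimes, with slopes in the ratio $3:1$. For $s=1/2$ the lifetime coefficient of Ref. [7] is more precise than ours. In that case the new statements are part (b) of the Theorem and Eq. (4).

(iv) At $\Delta=0$ the leading slope does not depend on $s$. At $\Delta=1/2$ we have $A=31/4$ for every integer $s$, whereas $A=31/4+17/324$ for $s=3/2$. For small $\varepsilon$, the $s=3/2$ magnet therefore outlives both the $s=1$ and the $s=2$ magnets by an exponential factor. The monotone trend observed in Ref. [5] at $T=0.8$ and $|h|=0.4$ does not extend to this regime. Here $s$ enters through the surface energy, and the bulk term is the same for all $s$.

### B. The energy of a droplet

Consider the octagon

$$\mathcal W=\{|x_1|\le2,\ |x_2|\le2,\ |x_1|+|x_2|\le4-\Delta_s\},$$

whose area is $2A$. Put $O_r=r\mathcal W\cap\mathbb Z^2$ for $r>0$, and $O_0=\emptyset$.

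Let $\omega_r$ equal $+1$ on $O_r$, equal $a_s$ on the outside sites that have two neighbors in $O_r$, and equal $-1$ elsewhere. The boundary of $O_r$ has $16r+O(1)$ bonds, each costing 2. There are $4\Delta_sr+O(1)$ of these outside sites, and each saves $\Delta_s$. Thus

$$E(\omega_r)=4Ar+O(1),\qquad V(\omega_r)=2Ar^2+O(r+1), \tag{5}$$

in agreement with Eq. (1). We now show that these droplets are optimal. The last step of the proof follows the viewpoint of Ref. [17], where octagons and other zonotopes arise from longer-range bonds.

**Lemma 1.** *Every configuration satisfies $V\le E^2/(8A)+CE$. Consequently $E\ge\sqrt{8AV}-C$.*

*Proof.* Suppose two neighboring spins both differ from $\pm1$. If we shift both by $j/s$, the energy is a quadratic in $j$ with leading coefficient $(2\Delta-1)/s^2\le0$. By concavity, we can shift them until one reaches $\pm1$ without raising $E$. Repeating this isolates all intermediate spins.

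An isolated intermediate spin has neighbor sum $n\in\{0,\pm2,\pm4\}$. If $n\neq0$, replacing it by $\operatorname{sign}n$ lowers $E$. If $n=0$, it contributes $4-\Delta(1-\sigma_x^2)\ge4-\Delta_s$ to the energy, written as $E=\sum_{\langle x,y\rangle}(1-\sigma_x\sigma_y)-\Delta\sum_x(1-\sigma_x^2)$.

Set $u=1/2$ on the $N_0$ remaining intermediate sites and $u=(1+\sigma)/2$ elsewhere. Let $N_1$ and $N_2$ be the sums of $|u_x-u_y|$ over nearest-neighbor pairs and over diagonal pairs. We have shown that $E\ge2N_1-\Delta_sN_0$.

On a plaquette with $j$ sites of value $1/2$, the sum over the four sides exceeds the sum over the two diagonals by at least $j/2$. For $j=0,1$ this follows from the triangle inequality. For $j=2$ the sides contribute 2 and the diagonals at most 1. Summing over plaquettes gives $2N_1-N_2\ge2N_0$, and hence

$$E\ge(2-\Delta_s)N_1+\tfrac12\Delta_sN_2 .$$

Extend $u$ to be constant on unit squares. Convolve it with the uniform measures on the four segments $[0,v]$, where $v=e_1,e_2,e_1\pm e_2$, and call the result $\tilde u$. For each such $v$ we have $\|v\cdot\nabla\tilde u\|_1\le\sum_x|u_{x+v}-u_x|$. Therefore $E\ge\int\|\nabla\tilde u\|_*$, where

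$$\|k\|_*=(2-\Delta_s)(|k_1|+|k_2|)+\tfrac12\Delta_s(|k_1+k_2|+|k_1-k_2|).$$

This norm is the support function of $\mathcal W$. The anisotropic Sobolev inequality [18], $\int\|\nabla\tilde u\|_*\ge2|\mathcal W|^{1/2}\|\tilde u\|_2$, gives $\|\tilde u\|_2^2\le E^2/(8A)$. Finally, $\tilde u=(1+\sigma)/2\in\{0,1\}$ except within a bounded distance of the original excited bonds. Hence $V\le\|\tilde u\|_2^2+CE$. ∎

### C. Equilibrium inside an octagon

All radii below are at most $M/h$, where the constant $M$ will be fixed in Sec. IV D. Constants may depend on $M$ unless we say otherwise.

Let $\nu_{r,R}$ be the Gibbs measure with spins fixed to $+1$ on $O_r$ and to $-1$ outside $O_R$. Let $Z_{r,R}(h')$ be the sum of $e^{-\beta(E-2h'V)}$ over these configurations. Let $Z^*_{r,R}$ be the part of $Z_{r,R}(h)$ coming from configurations that agree with $\omega_{R-2}$ on $O_R\setminus O_{R-4}$.

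**Lemma 2.** *For $R\ge r+10$ there is a number $\Xi>0$ such that, for $h'\in\{h/2,h\}$,*

$$Z_{r,R}(h')\le\Xi\, e^{-\beta\min\{g_{h'}(r),\,g_{h'}(R)\}+C\varepsilon^2\lambda},\qquad Z^*_{r,R}\ge\Xi\, e^{-\beta g_h(R)-C\varepsilon^2\lambda}.$$

*Proof.* Put $G=O_R\setminus O_r$. Call a contour *small* if $E\le h^{-1/2}$ and it equals $-1$ outside $G$. By Lemma 1, small contours satisfy $2hV\le E/2$. For nonnegative weights $z$, let $\Xi(z)$ be the sum of $\prod z(\gamma)$ over compatible families of small contours. We take $\Xi=\Xi(z^+)$, with $z^+=e^{-\beta(E-2hV)}$.

*Upper bound.* Deleting the small contours of $\sigma$ leaves a configuration $\hat\sigma$ with the same fixed spins. Writing $F=E-2h'V$, we obtain $Z_{r,R}(h')\le\Xi\sum_{\hat\sigma}e^{-\beta F(\hat\sigma)}$.

We have $|O_r|\le V(\hat\sigma)\le|O_R|$, and the function $\sqrt{8AV}-2h'V$ is concave. Lemma 1 thus gives

$$F(\hat\sigma)\ge\min\{g_{h'}(r),g_{h'}(R)\}-C .$$

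Each contour of $\hat\sigma$ meets $G$. Either it has $E>h^{-1/2}$, or its bounding box contains one of the $O(1/h)$ boundary sites of $G$. By Eq. (2), $\sum_{\hat\sigma} e^{-2\beta_1E(\hat\sigma)}\le e^{C/h}$. Since $2h'V\le C/h$, the same bound holds with $F$ in place of $E$. Splitting $\beta$ as $(\beta-2\beta_1)+2\beta_1$ proves the claim.

*Lower bound.* Call a small contour *deep* if it equals $-1$ outside $O_{R-6}$. Set $z^-=e^{-\beta(E+2hV)}$ on deep contours and $z^-=0$ on the others. Composing $\omega_{R-2}$ with deep contours and using Eq. (5), we find $Z^*_{r,R}\ge e^{-\beta g_h(R)-C\beta}\,\Xi(z^-)$.

Because $\partial\ln\Xi/\partial z(\gamma)\le1$,

$$\ln\frac{\Xi(z^+)}{\Xi(z^-)}\le\sum_{\rm deep}4\beta hV e^{-\beta E/2}+\sum_{\rm not\ deep}e^{-\beta E/2}\le Ch|G|+\frac Ch\le\frac Ch .\qquad ∎$$

Now let $R\ge2/h$, so that $g_{h/2}(R)\le0$. Write $\bar V=|O_R|-V$ for the missing volume. Since $g_{h/2}(R)-g_h(R)=2AhR^2$, Lemma 2 gives

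$$\nu_{0,R}\big(e^{\beta h\bar V}\big)=e^{\beta h|O_R|}\,\frac{Z_{0,R}(h/2)}{Z_{0,R}(h)}\le e^{C\varepsilon^2\lambda}. \tag{6}$$

The state $\mu$ dominates $\nu_{0,R}$, so Jensen's inequality yields

$$m_{\rm eq}\ge1-C\varepsilon^2. \tag{7}$$

We introduce the width $w=C_1\varepsilon/h$, where $C_1$ is a large constant depending on $M$.

**Lemma 3.** *Let $R\ge2/h$, $b\ge w/2$ and $\rho+b\le R$. Under $\nu_{r,R}$, the probability that a non-plus path joins $O_\rho$ to the complement of $O_{\rho+b}$ is at most*

$$\exp[-c_0\beta b\min\{1,hb\}]\le e^{-1/h}.$$

*The constant $c_0$ does not depend on $M$.*

*Proof.* By monotonicity we may take $r=0$. For $\theta>0$, Eq. (6) shows that $\bar V>\theta b^2$ has probability at most $e^{-\theta\beta hb^2+C\varepsilon^2\lambda}$.

If instead $\bar V\le\theta b^2$, there are at most $2s\theta b^2$ non-plus sites. Divide $O_{\rho+b}\setminus O_\rho$ into rings of the form $O_{j+1}\setminus O_j$. One ring in the inner quarter and one in the outer quarter then contain at most $10s\theta b$ non-plus sites each.

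Fix such a pair, for which there are at most $b^2$ choices, and condition on all spins outside the annulus between the two rings. The conditional law has density at most $e^{C'\theta\beta b}$ with respect to the law with plus boundary condition. That law dominates the zero-field plus state of a surrounding square.

In the zero-field state, a non-plus path crossing the annulus requires a contour of $-\sigma$ with diameter at least $b/3$. The Peierls argument and Eq. (2) bound its probability by $Ch^{-2}e^{-c'\beta b}$. Neither $C'$ nor $c'$ depends on $M$. With $\theta=c'/(2C')$, the total probability is at most

$$e^{-\theta\beta hb^2+C\varepsilon^2\lambda}+Ch^{-4}e^{-c'\beta b/2}.$$

Since $\beta b\min\{1,hb\}\ge C_1\varepsilon^2\lambda/4$, the claim follows for large $C_1$. ∎

### D. Nucleation and growth

We now update thin annuli in sequence. The use of Wulff annuli is due to Ref. [7], and the use of censored block sweeps to Ref. [19].

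Order the sites of an annulus $O_{\rho+b}\setminus O_\rho$, with $b\le2w$, by the value of $x_1+2x_2$. The level lines are transverse to every side of $\mathcal W$, so (F4) applies with $W=O(w)$. Every configuration of the annulus has probability at least $e^{-C\beta/h^2}$. Hence, after a time $t_1=e^{C\varepsilon\lambda}$, the dynamics in the annulus has density $1+O(e^{-1/h})$ with respect to its equilibrium, for any initial and boundary condition.

We fix a longer time $t_0=e^{C_2\varepsilon\lambda}$, with $C_2$ large.

**Lemma 4.** *(a) Let $R\geq 1/h$, and start the dynamics in $O_{R+2w}$ from all minus, with minus boundary condition. For every increasing $f\ge0$ of the spins in $O_R$,*

$$\mathbb Ef(\sigma_{t_0})\ge p\,\nu_{0,R}(f),\qquad p=Ie^{-C\varepsilon\lambda}.$$

*(b) Let $r\ge2/h$ and $R\ge r+w$. Consider the dynamics in $O_R\setminus O_r$, with plus boundary condition inside and either plus or minus outside. All initial conditions coalesce by time $t_0$, except with probability $e^{-50\lambda}$.*

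*Proof.* (a) Put $r_j=jw$, and let $n\le C/\varepsilon$ be the first index with $r_n\ge R+2$. Censor the dynamics so that step $j$ updates only $O_{r_j+2}\setminus O_{r_{j-1}}$, for a time $t_1$. Call the step successful if it ends in agreement with $\omega_{r_j}$ on $O_{r_j+2}\setminus O_{r_j-2}$.

First suppose that each step resamples its block exactly. After a success, the next block sees plus spins inside and minus spins outside. By Lemma 2, step $j$ then succeeds with probability at least

$$\exp\{-\beta[g_h(r_j)-g_h(r_{j-1})]_+-C\varepsilon^2\lambda\}.$$

The positive increments of $g_h$ sum to at most $A/h$. All steps therefore succeed with probability at least $Ie^{-C\varepsilon\lambda}$. Given this event, the spins have a Gibbs distribution conditioned to be plus on certain rings, and so dominate $\nu_{0,R}$. Replacing exact resampling by the dynamics costs at most a factor $2^{-n}$. Now apply (F2).

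(b) Choose equally spaced radii $r=r_0<\dots<r_n=R$, with $n\geq2$ and spacing in $[w/2,w]$. Let $\pi_j^\pm$ be the Gibbs measure in $O_{r_j}\setminus O_r$ with plus inside and $\pm$ outside. By Lemma 3 and (F3), the marginals of $\pi_j^\pm$ and $\pi_{j+1}^\pm$ on $O_{r_{j-1}}$ all lie within $e^{-1/h}$ of that of $\pi_j^-$ in total variation.

Update the blocks $O_{r_{j+1}}\setminus O_{r_{j-1}}$, for $j=1,\dots,n-1$, each for a time $t_1$. By induction, after block $j<n-1$ the process started from all $\pm$ is within $Cje^{-1/h}$ of $\pi^\pm_{j+1}$. The last block sees the prescribed outer boundary condition, so both processes end within $Cne^{-1/h}$ of equilibrium.

By (F1) and (F2), the uncensored extreme processes fail to coalesce in time $nt_1$ with probability at most $Ch^{-2}ne^{-1/h}\le1/2$. Repeating the attempt $\lceil100\lambda\rceil$ times proves the claim. ∎

We now fix the scales:

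$$K=\max\{2,60/c_0\},\qquad r=K/h,\qquad R=200r,\qquad M=200K+1 .$$

The choice is consistent because $c_0$ does not depend on $M$.

Given a configuration $\xi$ on $O_{4r}$, let $X_t$ be the dynamics in $O_R$ with minus boundary condition, started from $\xi$ extended by $-1$. Let $U_t$ be the dynamics in $O_R\setminus O_r$ with plus boundary conditions on both sides, started from all plus. Then $X\le U$. We say that $\xi$ *spreads* if $X_t=U_t$ on $O_{R/2}\setminus O_{4r}$ for all $t\in[t_0,2t_0]$. This event is increasing in $\xi$.

**Lemma 5.** *If $\xi$ is independent of the updates and its law dominates $\nu_{0,4r}$, then it spreads except with probability $q=e^{-45\lambda}$.*

*Proof.* We may assume that $\xi$ has law $\nu_{0,4r}$. We use four more processes:

- $\xi_t$ is the stationary dynamics in $O_{4r}$ with minus boundary condition, started from $\xi$.
- $Y_t$ is defined like $X_t$, but with $O_r$ frozen to plus.
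- $\bar Y_t$ and $\bar U_t$ are stationary versions of $Y$ and $U$.

Choose the initial conditions so that $\xi_t\le X_t\le Y_t\le\bar U_t$ and $\bar Y_t\le\bar U_t$.

By Lemma 3 and (F3), the laws of $\xi_t$ and $\bar U_t$ on the ring $O_{3r}\setminus O_{2r}$ are within $2e^{-60\lambda}$ of each other. The same holds for $\bar Y_t$ and $\bar U_t$ on $O_{R/2}$. By (F1), each pair disagrees at a given site of its region, at a given time, with probability at most $Ce^{-60\lambda}$.

A disagreement lasts for one unit of time with probability at least $1/e$. Integrating over sites and times, we see that both pairs agree on their regions throughout $[0,2t_0]$, except with probability $Ch^{-2}t_0e^{-60\lambda}$.

On this event $X=Y$ on the ring at all times. Outside the ring they have the same initial and boundary conditions, so they agree there too. By Lemma 4(b), $Y=\bar Y$ and $U=\bar U$ from time $t_0$ onward, except with probability $2e^{-50\lambda}$. Thus $X=Y=\bar Y=\bar U=U$ on the required set. ∎

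### E. The upper bound on the metastable fraction

Partition the lattice into a grid of cells with sides between $\ell=\lceil40r\rceil$ and $2\ell$. There are $L'=\lfloor L/\ell\rfloor$ cells per row, and we measure distances between cells in the maximum norm.

In each cell, fix two disjoint, nonadjacent translates of $O_{4r}$. The two corresponding translates of $O_{R/2}\setminus O_{4r}$ together cover the cell and its eight neighbors.

The space-time cell $(z,m)$ consists of the cell $z$ during $[(m-1)t_0,mt_0]$. For $m\ge2$, let $W^{z,m}$ be the dynamics on the cells within distance 12 of $z$, with plus boundary condition, started from all plus at time $(m-2)t_0$.

Let $\sigma$ be either $\sigma^-$ or the stationary process. Call $(z,m)$ *wet* if $\sigma=W^{z,m}$ throughout it. Since $\sigma\le\sigma^+\le W^{z,m}$, the processes $\sigma$ and $\sigma^+$ agree on wet cells. Cells with $m=1$ are never wet.

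For $m\ge3$ we define two events. Each depends only on the updates within a bounded number of space-time cells.

**Errors.** For each $z'$ with $|z'-z|\le1$, restrict $W^{z',m-1}$ at time $(m-2)t_0$ to the two octagons of $z'$. Call $(z,m)$ an *error* if one of these 18 configurations fails to spread, starting from that time. By Lemma 5 this has probability at most $18q$. The inequalities $X\le\sigma\le W^{z,m}\le U$ give the following rule:

> If $(z,m)$ is not an error and $(z',m-1)$ is wet for some $|z'-z|\le1$, then $(z,m)$ is wet.

**Seeds.** Run the process of Lemma 4(a), centered in the cell $z$, from time $(m-3)t_0$ to time $(m-2)t_0$. Call $(z,m)$ a *seed* if the result spreads from both octagons of $z$. By Lemmas 4(a) and 5 this has probability at least $p/2$. The same inequalities show that seeds are wet.

**Lemma 6.** *Let $200\le n\le e^{10\lambda}$, $\rho=\lfloor\min\{n,L'\}/100\rfloor$ and $Q=\min\{pn\rho^2,\rho\}$. Then*

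$$D(nt_0)\le Ce^{-cQ},\qquad\phi_+(nt_0)\le Ce^{-c\rho}.$$

*Proof.* Put $k=\lfloor c_1Q/\ln n\rfloor$, with $c_1$ small. Consider two conditions:

1. The window $\{|z|\le2\rho,\ m\le n\}$ contains at most $k$ errors.
2. More than $k$ columns $y$ with $|y|\le\rho$ contain a wet cell at some level $m\le n/2$.

We first show that these conditions force $\sigma$ and $\sigma^+$ to agree at the origin at time $nt_0$. One of the columns in condition 2, say $y$, has no error. It is therefore wet at all levels between $n/2$ and $n$.

A disagreement at the origin can be traced backward to time zero through adjacent space-time cells, none of which is wet. Among them choose $P_1,\dots,P_\rho$, with $P_i$ at distance $i$ from $(0,n)$.

For each $P_i=(z,m)$ and each $u\in\{0,\dots,\rho-1\}$, define a route that descends one level per step. It has three legs:

- At step $j\le\rho$ it is at $z+\lfloor uj/\rho\rfloor e_1$.
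- It returns to $z$ in $u$ steps.
- It follows a fixed shortest path from $z$ to $y$.

The route stays in the window and ends above level $n/2$. If it had no error, the rule would make $P_i$ wet. So each of the $\rho^2$ routes contains an error.

An error at distance $d$ from $P_i$ lies on the first leg for at most $1+2\rho/(d+1)$ values of $u$. On each of the other two legs, its position and level determine $u$. If the error is at distance $i_0$ from $(0,n)$, then $d\ge|i-i_0|$. Summing over $i$, one error lies on at most $C\rho\ln n$ routes. Hence $\rho^2\le Ck\rho\ln n$, which is false for small $c_1$.

It remains to estimate the two conditions. The errors split into a bounded number of independent families, and the window has at most $n^3$ cells. Since $18qn^3\le1/n$, condition 1 fails with probability at most $Cn^{-c(k+1)}\le Ce^{-cQ}$.

There are at least $c\rho^2$ well-separated columns with $|y|\le\rho$. Independently, each contains a seed below level $n/2$ with probability at least $c\min\{pn,1\}$. The expected number of seeded columns is thus at least $cQ$. By Chernoff's bound, condition 2 fails with probability at most $Ce^{-cQ}$.

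If $\sigma$ is stationary, its initial state dominates independent samples of $\nu_{0,4r}$ on the octagons of these columns. By Lemma 5, the columns are wet at level 2 on independent events of probability at least $1/2$. The same argument then applies with $Q=\rho$. ∎

We extend the estimate to all times by Holley's argument [11]. Let $J(t)$ be the expected number of sites $x$ for which some two initial configurations, differing only at $x$, produce different spins at the origin at time $t$. Changing one spin at a time and using (F1), we obtain

$$D(t)\le J(t)\le C\min\{L,t\}^2D(t)+Ce^{-t},\qquad J(t+u)\le J(t)J(u)\qquad(t,u\ge1).$$

Put $\rho_1=\min\{L',1/p\}$ and $n_1=\lceil\max\{\rho_1,1/(p\rho_1)\}\rceil\le e^{10\lambda}$. At $n=n_1$, Lemma 6 has $Q\ge c\rho_1$. The assumption $L\ge h^{-2}$ ensures that $\rho_1\gg\ln\min\{L,n_1t_0\}$, so $J(n_1t_0)\le e^{-c\rho_1}$.

Use submultiplicativity for $n\ge n_1$, and Lemma 6 directly for $n\le n_1$. In both cases,

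$$D(nt_0)\le C\exp\big[-c\min\{pn^3,\ pL'^2n,\ n\}\big].$$

Since $t_0$, $\ell$ and $I/p$ are all at most $e^{C\varepsilon\lambda}$, we conclude that

$$\phi(t)\le D(t)\le C\exp[-e^{-C\varepsilon\lambda}\,\Psi(t)]\qquad\text{for all }t. \tag{8}$$

This proves the upper bound in part (b) of the Theorem.

### F. The lower bounds

We use a restricted ensemble, as in Refs. [6,20]. For finite $L\geq h^{-2}$, let $\mathcal R$ be the set of composites of compatible contours, each with $E\le2A/h$. These contours have diameter $O(1/h)$, so they fit on the torus. Put $\pi=\mu(\,\cdot\,|\mathcal R)$.

**Lemma 7.** *We have $\pi(\sigma_0\ne-1)\le e^{-c\beta}$. The $\pi$-probability that changing a given spin can lead out of $\mathcal R$ is at most $I_+=Ie^{C\varepsilon^2\lambda}$.*

*Proof.* By Lemma 1, each allowed contour satisfies $2hV\le(\frac12+Ch)E$. Deleting contours preserves $\mathcal R$. Any given contours are therefore all present with probability at most $\exp[-\beta(\frac12-Ch)\sum E]$. Together with Eq. (2), this gives the first claim.

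Changing $\sigma_x$ affects only the boundedly many contours with an excited bond within distance 3 of $x$. It raises their total energy by at most $C$. To leave $\mathcal R$, that total must already be at least $2A/h-C$. By Eq. (2), this has probability at most

$$C\exp\big[-(\tfrac12\beta-Ch\beta-\beta_1)(2A/h-C)\big]\le I_+ .\qquad ∎$$

*Proof of part (a).* Start the process from $\pi$ and kill it when it leaves $\mathcal R$. By reversibility its law stays below $\pi$, so it is killed before time $t$ with probability at most $tL^2I_+$. By monotonicity,

$$m_-(t)\le-1+2e^{-c\beta}+2tL^2I_+ .$$

Since $m_-$ is nondecreasing, we may replace $t$ by $\max\{t,h^{-2}\}$. By (F1), we may then replace $L$ by

$$L_0=\min\{L,\lceil3\kappa t\rceil\},$$

with an error $Ce^{-t}$. If $\Psi(t)\le1/B$, we obtain $m_-(t)\le-1+C\varepsilon^2$. Equation (7) completes the proof. ∎

Equation (7) and Lemma 7 also imply $\mu(\mathcal R)\le1/2$. Using the indicator of $\mathcal R$ as a test function, we find

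$$\Gamma_L\le2L^2I_+ . \tag{9}$$

*Proof of the lower bound in part (b).* The clock at the origin does not ring before time $t$ with probability $e^{-t}$. Hence $\phi(t)\ge e^{-t}/2$. This suffices whenever $I\min\{t,L\}^2\ge e^{-C_3\varepsilon\lambda}$, for any fixed $C_3$, provided the constant in $B$ is large enough.

In the opposite case we have $L_0\le CI^{-1/2}$. For large $C_3$, Eq. (9) shows that the gap $\Gamma$ of the torus of side $L_0$ satisfies

$$\Gamma\le t_0^{-2},\qquad\Gamma t\le e^{C\varepsilon^2\lambda}\Psi(t).$$

On that torus there is an increasing eigenfunction $f$ with eigenvalue $\Gamma$ [21]. To construct it, take a strictly increasing function of mean zero with a nonzero component in the eigenspace, evolve it for a time $u$, multiply by $e^{\Gamma u}$, and let $u\to\infty$.

Normalize $f$ so that its values on the two saturated states satisfy $|f(+)|+|f(-)|=1$. Write $\phi^{0}_-$ and $\phi^{0}_+$ for the functions $\phi$ and $\phi_+$ of this torus. Coupling with the stationary process gives

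$$|f(\pm)|\,e^{-\Gamma u}\le2sL_0^2\,\phi^{0}_\pm(u)\qquad\text{for all }u .$$

Take $u=\lfloor L_0/\ell\rfloor t_0$. Lemma 6 and $\Gamma\le t_0^{-2}$ show that $|f(+)|\le1/2$. Hence $|f(-)|\ge1/2$, and

$$\phi^{0}_-(t)\ge cL_0^{-2}e^{-\Gamma t}.$$

If $L_0=L$, this is a bound on $\phi$ itself. If $L_0<L$, apply (F1) to $\phi+\phi_+=(m_+-m_-)/2$, and bound $\phi_+$ by Lemma 6. This gives

$$\phi(t)\ge cL_0^{-2}e^{-\Gamma t}-Ce^{-t}-Ce^{-ct/t_0}.$$

The last two terms are negligible, because $\Gamma\le t_0^{-2}$, $\ln L_0\le C\lambda$ and $t\ge B\ge t_0^3$. In both cases $\phi(t)\ge\exp[-B\Psi(t)]$. ∎

*Proof of the Corollary.* The Theorem and Eq. (7) give $1/B\le\Psi(\tau)\le B$. The ratio $\Psi(t)/t$ is nondecreasing, and $\Psi=1$ at $t=\max\{I^{-1/3},1/(IL^2)\}$. This proves Eq. (3).

For a local function $f$, the coupling shows that $\mathbb E_\sigma f(\sigma_t)$ differs from $\mu(f)$ by at most $C_fD(t)$, uniformly in $\sigma$. Letting $t\to\infty$ in Eq. (8) and using the spectral theorem, we get $\Gamma_L\ge e^{-C\varepsilon\lambda}\min\{1,IL^2\}$. Equation (9) and the bound $\Gamma_L\le2$, obtained from the test function $\sigma_0$, give the opposite inequality.

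Finally, any dynamics obeying (D1) and (D3) has a Dirichlet form within a factor $e^{C\beta}$ of the heat-bath form. Equation (4) therefore holds for it as well. ∎

## V. Summary

We have shown that the single function $\min\{It^3,IL^2t,t\}$ governs metastable decay in the spin-$s$ Ising and Blume-Capel ferromagnets at low temperature and weak field. Its first two terms give, on the exponential scale, the Avrami law and the two Becker-Döring regimes observed in Ref. [5], with explicit constants for every $s$. Its third term ends Avrami's law at the time $\tau^{3/2}$ and sets the infinite-volume spectral gap.

The exponents carry a relative error $O(\sqrt{T+h})$, and we do not claim to reach the temperature $0.7T_{\rm c}$ used in the simulations. For the non-attractive Metropolis rule at $\Delta>0$, we have proved only the gap formula (4). It remains open to extend the decay law to that rule, to all subcritical temperatures, and to $\Delta>1/2$, where the concavity argument of Lemma 1 fails.
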